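\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calX}{\mathcal X}
\newcommand{\frN}{\mathfrak N}
\newcommand{\dN}{\mathbb N}
\newcommand{\ttN}{\mathtt N}
\newcommand{\IT}{\mathbf{IT}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\ID}{\mathbf{ID}_1}
\newcommand{\ACA}{\mathbf{ACA}_0}
\newcommand{\PCA}{\Pi^1_2\text{-}\mathbf{CA}_0}
\newcommand{\HJ}{\mathbf{HJ}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Semantic typing for nested data]
{Semantic typing for nested inductive and coinductive data:
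a dichotomy in proof theoretic strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nested inductive and coinductive types, equational programs,
intrinsic theories, inductive definitions, tree automata}

\begin{abstract}
Intrinsic theories are first-order theories for reasoning about the types of
equational programs. Leivant proved that they are no stronger than Peano
Arithmetic when inductive and coinductive definitions are made one after
another. We let the definitions depend on each other freely, and determine how
far his theorem extends.

Call a system of types \emph{tame} if its type operators are Borel. Tameness is
decidable. Our main result is that the theory of a tame system, together with
any program, is interpretable in Peano Arithmetic, whereas the theory of any
other system, with a suitable program, interprets the impredicative theory $\ID$
once the nodes of the data carry numerals. For ordinary algebraic types, with at
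most one clause per constructor, the numerals are not needed and the
classification is complete: the strength is exactly that of Peano Arithmetic or
exactly that of $\ID$, whatever the depth of nesting. We also show that all
nested systems together have the strength of $\PCA$, and that Leivant's
Canonicity Theorem holds for each of them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A motivation: fairness of equational programs}

Consider a program that emits a stream of $\mathtt a$'s and $\mathtt b$'s, and is
meant to emit $\mathtt b$ infinitely often. This requirement is a type,
$\nu X.\mu Y.\,\mathtt a(Y)\cup\mathtt b(X)$, in which an inductive definition
uses the coinductive type being defined around it. Stream processors have a type
of the same shape \cite{HPG}. We ask how strong a theory one accepts in reasoning
about such types.

A natural setting for the question is that of Leivant's \emph{intrinsic theories}
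\cite{L02,L14}. Their objects are untyped, their types are predicates governed by
induction or coinduction, and programs are added as equational axioms. Two
theorems are proved in \cite{L14}. The Canonicity Theorem says that a program has
a type operationally just when it has that type in every correct model. The
Interpretability Theorem says that every intrinsic theory is interpretable in a
conservative extension of Peano Arithmetic, $\PA$. Both concern
\emph{sequential} systems, in which a group of definitions may use only itself
and earlier groups. Fair streams cannot be defined in that way.

We drop this restriction. A \emph{nested} system is \emph{tame} if its type
operators are Borel, and \emph{wild} otherwise. It is \emph{deterministic} if each
type has at most one clause for each constructor, as in the data declarations of
functional languages. We write $\calD^+$ for the system obtained from $\calD$ by
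giving every constructor an extra numeric argument. Theorems \ref{thm:main}
and~\ref{thm:range} give the following strengths, with programs allowed as axioms.
\begin{center}
\begin{tabular}{ll}
\hline
$\calD$ or $\calD^+$, for $\calD$ tame & exactly $\PA$\\
$\calD$ wild and deterministic & exactly $\ID$\\
$\calD^+$, for $\calD$ wild & at least $\ID$\\
all nested systems together & exactly $\PCA$\\
\hline
\end{tabular}
\end{center}
Moreover, one can decide whether a system is tame.

The first line strengthens the Interpretability Theorem in two ways. Tame systems
properly include the sequential ones, and the program is interpreted along with
the theory. In \cite{L14} program-functions become free functional variables, so
the equations remain assumptions.\footnote{These assumptions need not be
satisfiable over the intended data. Take $\mathtt f=\mathtt g(\mathtt f)$, where
$\mathtt g$ always changes the main constructor of its argument.}
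The next two lines show that tameness is the exact limit, for deterministic
systems and for systems of the form $\calD^+$. We do not classify the individual
wild systems that are of neither kind.

\subsection{Earlier work}

The closest results, other than \cite{L14}, are of two kinds. The first are
topological gap theorems. Niwi\'nski and Walukiewicz \cite{NW} showed that a
deterministic tree language is $\mathbf\Pi^0_3$ or $\mathbf\Pi^1_1$-complete.
Skrzypczak and Walukiewicz \cite{SW}, building on \cite{CKLV}, showed that a
B\"uchi tree language is weakly definable or $\mathbf\Sigma^1_1$-complete, and
that one can decide which. These theorems concern definability, and we need
provability on both sides of the gap. Our Lemma~\ref{lem:gap} is the theorem of
\cite{SW}, with a proof adapted from theirs so that $\ACA$ verifies the reduction.

The second kind concern calculi with all fixed points available at once.
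M\"ollerfeld \cite{Mo} showed that arithmetic with nested fixed points has the
strength of $\PCA$. Curzi and Das \cite{CD} obtained the corresponding result for
a type system with fixed points and function types, and Ko{\l}odziejczyk and
Michalewski \cite{KM} used M\"ollerfeld's work to calibrate Rabin's theorem. The
last line of our table also rests on \cite{Mo}. The classification of individual
systems in the first three lines is, to our knowledge, new.

Nested systems are defined in \S2 and programs in \S3. Section~4 proves a
transfer lemma, used throughout, and derives canonicity from it. Section~5
defines the theories, \S6 determines their strength, and \S7 draws consequences
for programs.

\section{Nested data systems}

\subsection{Symbolic data and frames}

Fix a finite set $\calC$ of \emph{constructors}, of arities at most $m$. It
includes a nullary $\mathtt 0$, a unary $\mathtt s$, and a nullary $\xi$ that no
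type will use. A structure is \emph{separated} if its constructors are injective
and have pairwise disjoint ranges. The \emph{hyper-terms}, that is, the finite
and infinite terms over $\calC$, form a separated structure $\calH$.

A \emph{frame} is a set $V$ with a labelling $\ell:V\to\calC$ and maps
$d_1,\dots,d_m:V\to V$. We use mainly two kinds.
\begin{enumerate}
\item A separated structure is a frame. If $a=c(a_1,\dots,a_r)$ then $\ell(a)=c$
and $d_j(a)=a_j$ for $j\le r$. In all remaining cases $\ell(a)=\xi$ and
$d_j(a)=a$.
\item A \emph{tree} over a finite alphabet $\Sigma$ is a map
$t:[m]^*\to\Sigma$, where $[m]=\{1,\dots,m\}$. Its root is $\eps$, and its
subtree at $u$ is $t|u$. A tree over $\calC$ is a frame, with $\ell=t$ and
$d_j(u)=uj$.
\end{enumerate}
A tree together with finitely many sets of nodes is regarded as a tree over a
larger alphabet.

\subsection{Nested definitions}

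\begin{defi}
A \emph{nested data-system} $\calD$ consists of:
\begin{enumerate}
\item a finite set $Q$ of \emph{type-identifiers}, partitioned into a list of
\emph{bundles} $Q_1,\dots,Q_k$, each declared inductive or coinductive;
\item for each $q\in Q$, a finite set of \emph{clauses} $c(q_1,\dots,q_r)$, where
$c\ne\xi$ has arity $r$ and the $q_j\in Q$ are arbitrary.
\end{enumerate}
Members of $Q_i$ have \emph{level} $i$. The system is \emph{sequential} if no
clause of any $q$ mentions a level higher than that of $q$. It is
\emph{deterministic} if no $q$ has two clauses with the same constructor.
\end{defi}

We always assume that $Q_1=\{\ttN\}$ is inductive, with clauses $\mathtt 0$ and
$\mathtt s(\ttN)$. The data-systems of \cite{L14} are the sequential ones, after
adding $\ttN$ and $\xi$ if necessary.

\subsection{Type operators}

Later bundles are read as outer fixed points. We shall need this semantics in
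models where not all sets are available.

A \emph{family} on a frame $V$ is an indexed tuple of subsets of $V$. Set
operations on families are componentwise. For a family $X$ indexed by $Q$ put
\[
\delta(X)_q=\{v:\ q\text{ has a clause }c(q_1,\dots,q_r)\text{ with }
\ell(v)=c\text{ and }d_j(v)\in X_{q_j}\text{ for all }j\le r\}.
\]
Let $\calX$ be a Boolean algebra of subsets of $V$ that is closed under $\delta$.
Below, $X$ and $Y$ range over families from $\calX$, indexed by $Q_i$ and by the
identifiers of level $>i$, respectively. Put $S_0(Y)=Y$ and
\begin{equation}\label{eq:ops}
\begin{aligned}
\Gamma_i(X,Y)&=\delta(S_{i-1}(X,Y))\restriction Q_i,\\
T_i(Y)&=\begin{cases}
\bigcap\{X:\Gamma_i(X,Y)\subseteq X\}&\text{if $Q_i$ is inductive},\\
\bigcup\{X:X\subseteq\Gamma_i(X,Y)\}&\text{if $Q_i$ is coinductive},
\end{cases}\\
S_i(Y)&=S_{i-1}(T_i(Y),Y).
\end{aligned}
\end{equation}
The last line makes sense provided $T_i(Y)$ is always a family from $\calX$. We
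then say that $\calX$ \emph{solves level $i$}. Thus $\Gamma_i$ and $T_i$ are
defined as soon as the levels below $i$ are solved. If all levels are solved,
$\calX$ \emph{solves} $\calD$.

These operators are monotone, by induction on $i$. If level $i$ is solved, the
Knaster--Tarski argument shows that $T_i(Y)$ is the least, respectively greatest,
fixed point of $\Gamma_i(\cdot,Y)$ in $\calX$. It follows that $S_i(Y)$ agrees
with $\delta(S_i(Y))$ on the levels $\le i$. The $T_i$ are the \emph{type
operators}. The components of $S_k$, which has no argument, are the \emph{types}.

Unless specified, $\calX$ is the full power set. In a model of second-order
arithmetic it consists of the subsets of $V$ that belong to the model.

\begin{defi}
$\calD$ is \emph{tame} if for every $i$ the map $(t,Y)\mapsto T_i(Y)$, computed on
the tree $t$ over $\calC$, is Borel. Otherwise $\calD$ is \emph{wild}.
\end{defi}

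\subsection{Decorated systems}\label{sec:dec}

The system $\calD^+$ has the constructors $\mathtt 0,\mathtt s,\xi$, and a new
constructor $c^+$ of arity $r+1$ for each $c\in\calC$ of arity $r$. Its bundles
are $\{\ttN\}$ followed by copies $Q_1^+,\dots,Q_k^+$ of the bundles of $\calD$. A
clause $c(q_1,\dots,q_r)$ of $q$ gives the clause
$c^+(q_1^+,\dots,q_r^+,\ttN)$ of $q^+$.

A frame $V$ for $\calD^+$ yields a frame $V^-$ for $\calD$, with the same elements
and the same $d_1,\dots,d_m$. An element $v$ gets the label $c$, of arity $r$, if
$\ell(v)=c^+$ and $d_{r+1}(v)$ has type $\ttN$. Otherwise it gets $\xi$. By
\eqref{eq:ops}, the operator of $Q_i^+$ on $V$ is the operator $T_i$ on $V^-$.

\subsection{Examples of nested systems}\label{sec:ex}

\begin{enumerate}
\item Sequential systems are tame. Each $T_i$ ignores its argument, and is
obtained from the lower types by $\omega$ iterations of $\delta$.

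\item Let $\mathtt A$ be inductive of level 2 and $\mathtt B$ coinductive of
level 3, both with the clauses $\mathtt a(\mathtt A)$ and $\mathtt b(\mathtt B)$.
In $\calH$ the type $\mathtt B$ consists of the streams with infinitely many
$\mathtt b$'s. Both iterations close at $\omega$, so the system is tame. The same
holds for processors of binary streams, where $\mathtt a$ is replaced by a binary
input constructor and $\mathtt b$ by two output constructors.

No sequential system defines $\mathtt B$. There the streams of any type form an
$F_\sigma$ set, by induction on levels: a typing either remains forever in a
coinductive bundle, which is a closed condition, or passes after a finite prefix
to a lower bundle. By Baire's theorem $\mathtt B$ is not $F_\sigma$.

\item Let $\mathtt S$ be coinductive of level 2, with the clause
$\mathtt p(\mathtt O,\mathtt S)$. Let $\mathtt O$ be inductive of level 3, with
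the clauses $\mathtt 0$ and $\mathtt l(\mathtt S)$. Streams here play their
familiar role of functions on $\dN$ (cf.\ \cite{Al}), and $\mathtt O$ consists of
the well-founded $\omega$-branching trees. This system is deterministic and wild.
\end{enumerate}

\section{Programs over nested systems}

\subsection{Equational programs}

A \emph{program} $P$ is a finite set of equations $\mathtt f(p_1,\dots,p_n)=e$.
Here $\mathtt f$ is a \emph{program-function}, the $p_j$ are built from
constructors and variables, no variable occurs twice on the left, and every
variable of the term $e$ occurs on the left. Distinct left-hand sides have no
common instance. We assume that each program contains the recursion equations for
$+$ and $\times$.

The \emph{term model} $\calM(P)$ consists of the closed terms modulo equational
derivability from $P$.

\begin{lem}\label{lem:term}
$\calM(P)$ is a separated model of $P$. For each $P$ this is provable in $\PA$,
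with equivalence classes represented by their least codes.
\end{lem}
\begin{proof}
Read from left to right, $P$ is a left-linear rewrite system without overlaps.
Such systems are Church--Rosser \cite{Ro}, by an induction on finite reductions
that is available in $\PA$. No rule applies at a constructor. So if $c(\vec e\,)$
and $c'(\vec e\,')$ have a common reduct, then $c=c'$ and corresponding arguments
have common reducts.
\end{proof}

\subsection{Operational semantics}

An element $a$ of a separated structure \emph{decomposes along} a hyper-term $t$
if there are elements $a_u$, one for each address $u$ of $t$, such that
$a_\eps=a$ and $a_u=c(a_{u1},\dots,a_{ur})$ whenever $t$ has $c$ at $u$. By
separation there is at most one such $t$.

To present $t$ as an input, take new constants $\mathtt v_u$, and let $\Delta_t$
consist of the corresponding equations
$\mathtt v_u=c(\mathtt v_{u1},\dots,\mathtt v_{ur})$.\footnote{In \cite{L14} an
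input is described by destructors and a discriminator. We name its nodes instead,
so that the patterns of a program apply to it directly.}
The proof of Lemma~\ref{lem:term} shows that $\calM(P\cup\Delta_t)$ is separated.
We say that $(P,\mathtt f)$ \emph{maps $t$ to $t'$} if $\mathtt f(\mathtt v_\eps)$
decomposes along $t'$ in that model. By the Church--Rosser property, this means
that rewriting produces each constructor of $t'$ in finitely many steps.

\section{Tarskian semantics and operational semantics}

\subsection{Transfer between frames}

Let $V,V'$ be frames, with algebras $\calX,\calX'$. Let $h:V\to V'$ be a map whose
images and preimages carry each algebra into the other, and let $W$ be a family
from $\calX$ indexed by $Q$. We call $(h,W)$ an \emph{$i$-simulation} if, whenever
$q$ has level $\le i$ and $v\in W_q$:
\begin{enumerate}
\item $\ell(hv)=\ell(v)$;
\item for each clause $c(q_1,\dots,q_r)$ of $q$ with $c=\ell(v)$, and each
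$j\le r$, we have $d_jv\in W_{q_j}$ and $h(d_jv)=d_j(hv)$.
\end{enumerate}
For families with the same indices, write $X\sim X'$ if
$v\in X_q\Leftrightarrow hv\in X'_q$ for every index $q$ and every $v\in W_q$. The
following is a version of the standard fusion rule for fixed points.

\begin{lem}[Transfer]\label{lem:transfer}
Let $(h,W)$ be an $i$-simulation, and suppose that $\calX$ and $\calX'$ solve the
levels below $i$. If $Y\sim Y'$ then $T_i(Y)\sim T_i(Y')$.
\end{lem}
\begin{proof}
We use induction on $i$. By the induction hypothesis $S_{i-1}$ preserves $\sim$.
Put $\Gamma=\Gamma_i(\cdot,Y)$ and $\Gamma'=\Gamma_i(\cdot,Y')$. By (1) and (2),
$X\sim X'$ implies $\Gamma X\sim\Gamma'X'$.

Suppose $Q_i$ is coinductive. If $X'\subseteq\Gamma'X'$, put
$X_q=W_q\cap h^{-1}X'_q$. Then $X\sim X'$, and hence $X\subseteq\Gamma X$. So for
$v\in W_q$, if $hv\in T_i(Y')_q$ then $v\in T_i(Y)_q$.

Conversely, let $X\subseteq\Gamma X$. Put $X'_q=h(X_q\cap W_q)$ and
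$Z_q=h^{-1}X'_q\cup(V\setminus W_q)$. Then $X\subseteq Z$ and $Z\sim X'$. Each
$v\in X_q\cap W_q$ lies in $(\Gamma Z)_q$, so $hv\in(\Gamma'X')_q$. Thus
$X'\subseteq\Gamma'X'$, which gives the other implication.

If $Q_i$ is inductive, apply this argument to the dual operators, obtained by
complementing argument and value. Complementation preserves $\sim$.
\end{proof}

Call $h$ a \emph{morphism} if it preserves labels, and $h(d_jv)=d_j(hv)$ whenever
$j$ is at most the arity of $\ell(v)$. Taking every $W_q$ to be $V$, we get
\begin{equation}\label{eq:morph}
T_i(h^{-1}Y')=h^{-1}T_i(Y').
\end{equation}
For example, given an element $a$ of a frame, put $h_a(\eps)=a$ and
$h_a(uj)=d_jh_a(u)$. Then $h_a$ is a morphism into that frame from the tree
$t_a=\ell\circ h_a$. Hence
\begin{equation}\label{eq:unfold}
a\in T_i(Y)_q\quad\Longleftrightarrow\quad
\eps\in T_i(h_a^{-1}Y)_q\ \text{ on }t_a.
\end{equation}

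\begin{cor}\label{cor:plus}
If $\calD$ is tame then so is $\calD^+$.
\end{cor}
\begin{proof}
For a tree $t$ over the constructors of $\calD^+$, the labels of the frame $t^-$
are Borel functions of $t$. Apply \eqref{eq:unfold} to $t^-$.
\end{proof}

\subsection{Canonicity for nested systems}

A \emph{$\calD$-correct structure} is a separated structure with the types given
by \eqref{eq:ops} over its full power set. The term-model argument of
\cite{L02,L14} now applies to every nested system.

\begin{thm}[Canonicity]\label{thm:canon}
For $q,q'\in Q$ the following are equivalent.
\begin{enumerate}
\item $(P,\mathtt f)$ maps each hyper-term of type $q$ to a hyper-term of type
$q'$.
\item $\forall x\,(q(x)\to q'(\mathtt f(x)))$ holds in every $\calD$-correct model
of $P$.
\end{enumerate}
\end{thm}
\begin{proof}
The types form a fixed point of $\delta$. So a typed element is a constructor
applied to typed elements, and therefore decomposes along some hyper-term. If $a$
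decomposes along $t$, then $a$ and $t$ have the same types. Indeed, the addresses
of $t$ form a frame, with the unused $d_j$ defined arbitrarily. Both
$u\mapsto a_u$ and $u\mapsto t|u$ are morphisms from it, and \eqref{eq:morph}
applies.

Assume (1), and let $a$ have type $q$ in a correct model of $P$. It decomposes
along some $t$ of type $q$, which is mapped to some $t'$ of type $q'$.
Interpreting $\mathtt v_u$ as $a_u$ satisfies $\Delta_t$. By soundness of
equational logic $\mathtt f(a)$ decomposes along $t'$, and so has type $q'$.

Assume (2), and let $t$ have type $q$. In $\calM(P\cup\Delta_t)$ the element
$\mathtt v_\eps$ decomposes along $t$, so it has type $q$. Hence
$\mathtt f(\mathtt v_\eps)$ has type $q'$, and decomposes along a hyper-term of
that type.
\end{proof}

\section{Intrinsic theories}

\subsection{Intrinsic theories for nested systems}

Induction on an outer type substitutes a formula for that type inside the inner
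definitions. So inner types must take formulas as parameters, as is usual in fixed
point logics \cite{Mo,BT}.

The language of $\IT(\calD)$ is first-order, with equality, constructors and
program-functions. Its relation symbols are generated together with its formulas.
Let $q$ have level $i$, and let $\vec\varphi$ be a tuple of formulas indexed by
the identifiers of level $>i$, each with a distinguished variable. Then there is a
predicate $q[\vec\varphi]$, which takes the other free variables of $\vec\varphi$
as extra arguments. Read $T_i(\vec\varphi)_q$ as $q[\vec\varphi]$, and read
$\delta(X)_q$ as the disjunction, over the clauses of $q$, of the formulas
$\exists\vec y\,(x=c(\vec y)\wedge\bigwedge_jX_{q_j}(y_j))$. Then \eqref{eq:ops}
defines $\Gamma_i(\vec\psi,\vec\varphi)$ as a tuple of formulas. The axioms are
the universal closures of the following.
\begin{itemize}
\item \textbf{Separation} for the constructors.
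\item \textbf{Closure and Induction}, for inductive $Q_i$:
\[
\Gamma_i(T_i(\vec\varphi),\vec\varphi)\subseteq T_i(\vec\varphi),\qquad
\Gamma_i(\vec\psi,\vec\varphi)\subseteq\vec\psi\ \to\
T_i(\vec\varphi)\subseteq\vec\psi.
\]
\item \textbf{Deconstruction and Coinduction}, for coinductive $Q_i$: the same,
with all inclusions reversed.
\end{itemize}
In a separated structure, these axioms say that the sets definable with parameters
solve $\calD$, and that the predicates denote the resulting operators. If $\calD$
is sequential, induction on levels shows that $q[\vec\varphi]$ is provably
independent of $\vec\varphi$. We then recover the theory of \cite{L14}, up to
definitional extension. For the same reason $\ttN$ never needs parameters.

\subsection{Arithmetic in intrinsic theories}

Let $\calM$ be a model of $\IT(\calD)+P$. Its elements of type $\ttN$, with the
definable sets of such elements, form a model $\frN(\calM)$ of $\ACA$, the
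second-order theory of arithmetical comprehension \cite{Si}. If $P$ contains the
defining equations of a primitive recursive function, then by induction these
define that function on $\frN(\calM)$.

Let $\Ar(\calD)$ be the set of sentences of first-order arithmetic whose
relativization to $\ttN$ is provable in $\IT(\calD)+P$ for some program $P$. It
always contains $\PA$. An interpretation \emph{preserves arithmetic} if it sends
each arithmetical sentence to a provably equivalent one, reading such sentences in
intrinsic theories as relativized to $\ttN$.

\section{Proof theoretic strength}

\subsection{The dichotomy}

The theory $\ID$ extends $\PA$ by a predicate for the least fixed point of each
positive arithmetical operator without parameters. It has closure axioms for these
predicates, and induction on them and on numbers for all formulas. It proves the
consistency of $\PA$; see \cite{BFPS}.

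\begin{thm}[Dichotomy]\label{thm:main}
Let $\calD$ be a nested data-system.
\begin{enumerate}
\item If $\calD$ is tame, then for every program $P$ the theory $\IT(\calD)+P$ is
interpretable in $\PA$. The same holds for $\calD^+$.
\item If $\calD$ is wild, then for some $P$ the theory $\IT(\calD^+)+P$
interprets $\ID$.
\item If $\calD$ is wild and deterministic, then $\IT(\calD)+P$ interprets $\ID$
for some $P$, and is interpretable in $\ID$ for every $P$.
\item It is decidable whether $\calD$ is tame.
\end{enumerate}
All these interpretations preserve arithmetic.
\end{thm}

\begin{thm}[Range]\label{thm:range}
The union of the sets $\Ar(\calD)$, over all nested data-systems, is the set of
arithmetical theorems of $\PCA$.
\end{thm}

For Theorem~\ref{thm:main} we go through the bundles from the inside out. While
the operators met so far have a simple form, which we call weak, the next one is
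described by a B\"uchi automaton. A gap theorem for these automata then either
keeps us among the weak operators or produces a copy of well-foundedness. So we
never need a gap theorem for automata of higher index.

\subsection{Background}

Our tree automata are nondeterministic, with transitions $(z,a,z_1,\dots,z_m)$. A
run of a \emph{parity} automaton is accepting if on every path the greatest
priority seen infinitely often is even. In the special case of a \emph{B\"uchi}
automaton, every path must visit final states infinitely often. We use the
following published results.
\begin{itemize}
\item[(F1)] From a parity automaton one can compute one for the complement
language \cite{R69,Th}.
\item[(F2)] In a game on a finite graph, with a winning condition definable in
monadic second-order logic over $(\dN,\le)$, one player has a winning strategy
with finite memory. The winner and the strategy can be computed \cite{BL}.
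\item[(F3)] $\ACA$ proves each monadic second-order sentence over $(\dN,\le)$
equivalent to acceptance by its B\"uchi word automaton \cite{KMPS}. Acceptance is
witnessed here by a finite loop, so $\ACA$ proves every true such sentence. In
particular it proves that any given strategy from (F2) is winning.
\item[(F4)] $\ACA$ is conservative over $\PA$ and proves K\"onig's Lemma. There is
a primitive recursive sequence $(\preceq_e)$ of linear orders on subsets of $\dN$
with the following property. For each $\Pi^1_1$ formula $\theta(x)$ without set
parameters there is a primitive recursive function $e(x)$ such that $\ACA$ proves
$\theta(x)$ equivalent to the well-foundedness of $\preceq_{e(x)}$. This is the
Kleene normal form with the Kleene--Brouwer ordering; see
\cite[III.7, V.1, IX.1]{Si}.
\end{itemize}

Let $\HJ$ be the statement that the set $\{e:\ \preceq_e\text{ is well-founded}\}$
exists. By (F4) it yields, over $\ACA$, comprehension for $\Pi^1_1$ formulas
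without set parameters. We recall its standard connection with $\ID$.

\begin{lem}\label{lem:ID}
{\rm(a)} In a model of $\ACA+\HJ$, the predicates of $\ID$ can be interpreted by
sets that are uniformly definable from the set given by $\HJ$.
{\rm(b)} The definable sets of a model of $\ID$ satisfy $\ACA+\HJ$, and one formula
defines the required set in all such models.
\end{lem}
\begin{proof}
(a) The intersection of all sets closed under a given operator has a $\Pi^1_1$
definition without set parameters, so it is a set. By monotonicity it is closed.
Every formula of $\ID$ now defines a set, which gives the induction axioms.

(b) Define inductively the accessible part of $\preceq_e$, uniformly in $e$. By
induction, no accessible element lies on a definable descending sequence. Every
inaccessible element has an inaccessible predecessor, and choosing the numerically
least one each time gives a definable descending sequence. So $\preceq_e$ is
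well-founded just when its whole field is accessible.
\end{proof}

\subsection{Weak maps}

Let $R$ be finite. For $r\in R$ and $a\in\Sigma$, let $\beta_{r,a}$ be a monotone
Boolean function of variables indexed by $R\times[m]$. For an $R$-indexed family
$X$ on a tree $t$, put $u\in\beta(X)_r$ if $\beta_{r,t(u)}$ is true when each
variable $(r',j)$ has the truth value of $uj\in X_{r'}$. Let $I^0=\emptyset$,
$I^{n+1}=\beta(I^n)$, and $I=\bigcup_nI^n$. The relation $u\in I^n_r$ is recursive
in $t$, and $\ACA$ proves that $I$ is the least fixed point of $\beta$.

A \emph{basic map} sends $t$ to the tree $u\mapsto g(t(u),\{r:u\in I_r\})$, for
some such $\beta$ and some function $g$ into a finite alphabet. A \emph{weak map}
is a finite composition of basic maps. A set of trees is \emph{weak} if it has the
form $\{t:F(t)(\eps)=1\}$ with $F$ weak.

Weak maps are arithmetical and commute with taking subtrees. They can be paired,
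since $g$ may retain its first argument. They include the Boolean operations,
reading the label of a child, and testing whether some descendant has a given
label. In particular $\delta$ is weak, and an inclusion between the values of two
weak maps defines a weak set.

The next lemma is a formalized version of Rabin's theorem that weakly definable
sets are B\"uchi \cite{R70}. It uses breakpoints, as in \cite{MH}.

\begin{lem}\label{lem:buchi}
From a weak map $F$ one can compute a B\"uchi automaton which, provably in $\ACA$,
accepts $(t,t')$ iff $t'=F(t)$.
\end{lem}
\begin{proof}
The usual constructions for intersection and projection transform runs
recursively, and are correct in $\ACA$. So it suffices to treat a basic map. The
automaton guesses families $X,Z$ and a set $M$ of \emph{marked} nodes. It checks
that $t'$ is obtained from $t$ and $X$ by $g$, and that for all $r$
\[
X=\beta(X),\qquad Z\subseteq\beta(Z),\qquad Z_r\cap M=\emptyset,\qquad
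X_r\cap M\subseteq\beta(Z)_r .
\]
Its acceptance condition is that every path meets $M$ infinitely often.

Suppose it accepts. The first condition gives $I\subseteq X$. By K\"onig's Lemma,
the tree below any node, cut at the first marked nodes, is finite. Induction from
the leaves of such finite trees gives $Z\subseteq I$, by the second and third
conditions. By the fourth, $X\subseteq I$ at marked nodes. The same induction,
using $X=\beta(X)$, gives $X\subseteq I$ everywhere.

Conversely, take $X=I$. Choose $0=n_0<n_1<\cdots$ so that, for each $r$, every node
of depth $n_l$ in $I_r$ is in $I_r^{n_{l+1}-n_l}$. Mark the nodes of these depths.
For $n_l<|u|\le n_{l+1}$, put $u\in Z_r$ iff $u\in I_r^{n_{l+1}-|u|}$, and leave
the root out of $Z$. All conditions hold.
\end{proof}

\begin{lem}\label{lem:true}
{\rm(a)} If two parity automata accept no common tree, then $\ACA$ proves this.
{\rm(b)} If a weak set contains every tree, then $\ACA$ proves this.
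\end{lem}
\begin{proof}
(a) Consider the usual emptiness game on pairs of states. The first player chooses
a letter and a transition of each automaton on it, and loses if she cannot. The
second chooses a direction. The first player wins if both sequences of states are
accepting. A winning strategy for her would give a common tree. So the second
player has a finite-memory strategy that $\ACA$ proves winning, by (F2) and (F3).
Playing it against two runs on one tree computes a path on which one run fails.

(b) By Lemma~\ref{lem:buchi}, the complement is provably the language of a B\"uchi
automaton. Apply (a) to two copies of that automaton.
\end{proof}

\subsection{A provable gap for B\"uchi automata}

Apart from the assertion of provability, the next lemma is due to Skrzypczak and
Walukiewicz \cite{SW}. Our game is a variant of theirs in which a round supplies a
whole finite tree. The approximations used in the first case go back to
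\cite{R70}.

\begin{lem}\label{lem:gap}
Given a B\"uchi automaton $B$, one can compute one of the following.
\begin{enumerate}
\item A weak definition of the language of $B$.
\item A definition of a tree $t_\preceq$, primitive recursive in a linear order
$\preceq$ on a subset of $\dN$, such that $\ACA$ proves: $B$ accepts $t_\preceq$
iff $\preceq$ has an infinite descending sequence.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A$ be a parity automaton for the complement. We define a game between
\emph{Builder} and \emph{Opponent}. A position is a pair $(p,E)$, with $p$ a state
of $A$ and $E$ a set of states of $B$. Play starts at $(p_0,\{z_0\})$, given by the
initial states. A round has three moves.
\begin{enumerate}
\item[(i)] Opponent chooses $U\subseteq E$.
\item[(ii)] Builder chooses a \emph{block}, and loses if there is none. A block is
a finite tree in which every inner node has $m$ children and a letter, and whose
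root is an inner node. It comes with a run $\alpha$ of $A$ from $p$; for each
$z\in E$, a run $\rho_{z,0}$ of $B$ from $z$; and for each $z\in U$, a run
$\rho_{z,1}$ of $B$ from $z$ that visits a final state on every root-to-leaf path.
\item[(iii)] Opponent chooses a leaf $v$. The next position is $(\alpha(v),E')$,
where $E'$ consists of all the states $\rho_{z,b}(v)$. For each $z'\in E'$ he also
chooses a \emph{parent}, a pair $(z,b)$ with $\rho_{z,b}(v)=z'$.
\end{enumerate}
A \emph{chain} is a sequence $z_0,z_1,\dots$ of states from successive positions in
which $z_{n+1}$ has a parent of the form $(z_n,b_n)$. It \emph{advances} at $n$ if
$b_n=1$. Builder wins an infinite play if the run of $A$ along the chosen path is
accepting, or if some chain advances infinitely often.

The \emph{outcome} of a leaf $v$ consists of $\alpha(v)$, the greatest priority of
$\alpha$ on the path to $v$, and the map $(z,b)\mapsto\rho_{z,b}(v)$. For each
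$(p,E,U)$, and each set of outcomes offered by some block, we keep just one such
block. This is effective, because the blocks with a given set of outcomes form a
regular set of finite trees. The game is now finite, and (F2) applies.

\medskip\noindent\emph{Case 1: Opponent has a finite-memory winning strategy.}
Let $K$ be the number of triples consisting of a memory state, a position and a
state of $B$. In a play following the strategy, no chain advances $K$ times.
Otherwise some triple would recur along the chain with an advance in between, and
Builder would win by repeating that segment forever.

For a family $X$ on a tree $t$, indexed by the states of $B$, put $u\in\Pre(X)_z$
if there is a transition $(z,t(u),z_1,\dots,z_m)$ with $uj\in X_{z_j}$ for all $j$.
Define the following families.
\begin{itemize}
\item $L^0$ is the greatest $X$ with $X\subseteq\Pre(X)$.
\item $J^n$ is the least $X$ with $\Pre(X)\subseteq X$ and $L^n_z\subseteq X_z$ for
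all final $z$.
\item $L^{n+1}$ is the greatest $X$ with $X\subseteq\Pre(X)\cap J^n$.
\end{itemize}
Each step is a basic map, after complementing in the case of greatest fixed
points. So $\{t:\eps\in L^K_{z_0}\}$ is weak. We show that it is the language of
$B$.

Let $G_z$ be the set of $u$ such that $B$ accepts $t|u$ from $z$. Then
$G\subseteq\Pre(G)$. If $G\subseteq L^n$ then $G\subseteq J^n$, by cutting an
accepting run at its first final states. Hence $G\subseteq L^n$ for all $n$.

Conversely, suppose that $\eps\in L^K_{z_0}$ but $B$ rejects $t$. Fix an accepting
run $\alpha$ of $A$ on $t$. We let Builder play along $t$ against the strategy. At
a position $(p,E)$ she is at a node $u$ with $\alpha(u)=p$, and
\[
u\in L_z^{K-a(z)}\quad\text{for every }z\in E,
\]
where $a(z)<K$ counts the advances of the chain leading to $z$. For $z\in E$ there
is an infinite run from $z$ at $u$ that stays in $L^{K-a(z)}$. Since
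$u\in J_z^{K-a(z)-1}$, there is also a finite run whose leaves carry final states
and lie in $L^{K-a(z)-1}$. This run can be prolonged indefinitely within that
family. Cutting $t$, $\alpha$ and these runs at a large enough common depth gives a
block, for any $U$. Builder plays the retained block with the same outcomes. She
then moves to a leaf of her own block having the outcome that Opponent chose. Any
choice of parents preserves the displayed condition. The play follows a path of
$\alpha$, so Builder wins, a contradiction.

\medskip\noindent\emph{Case 2: Builder has a finite-memory winning strategy.}
We argue in $\ACA$, where the strategy is winning by (F3). Add a greatest element
$\infty$ to the given order. Let $\pi_n(a)$ be the $\preceq$-greatest element
strictly below $a$ among the numbers $0,\dots,n$, if there is one.

Opponent keeps a \emph{rank} $r(z)$ for each $z\in E$, starting from
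$r(z_0)=\infty$. In round $n$ he lets $U$ be the set of $z$ for which $\pi_n(r(z))$
is defined. He gives the pair $(z,0)$ the rank $r(z)$, and the pair $(z,1)$ the
rank $\pi_n(r(z))$. Once a leaf is chosen, each $z'\in E'$ receives the first
eligible parent of greatest rank, and inherits that rank.

Play Builder's strategy against these moves, following all choices of leaves at
once, and attach each block at the leaf that led to it. This produces a tree
$t_\preceq$ and a run $\alpha$ of $A$ on it, primitive recursively in $\preceq$.
Each infinite path gives a play that follows Builder's strategy.

Suppose $B$ accepts $t_\preceq$. By Lemma~\ref{lem:true}(a), $\alpha$ fails on some
path. Builder wins the corresponding play, so some chain advances infinitely often.
Its rank drops at every advance and is otherwise unchanged. This gives a descending
sequence.

Conversely, let $a_0\succ a_1\succ\cdots$. Call $a$ \emph{high} if $a\succeq a_l$
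for some $l$. We build a run of $B$ block by block, so that its state $z$ at the
root of each block belongs to $E$ and has high rank. In a block of round $n$, use
$\rho_{z,1}$ if $\pi_n(r(z))$ is defined and high, and use $\rho_{z,0}$ otherwise.
The rank of the state reached at a leaf is at least the rank of the pair used, so
it is high.

Suppose that along some path only runs $\rho_{z,0}$ are used from some round on.
From then on the ranks do not decrease, so they all stay $\succeq a_l$ for some
$l$. In any later round $n$ that exceeds the number $a_{l+1}$, the value
$\pi_n(r(z))$ is defined and is $\succeq a_{l+1}$. So $\rho_{z,1}$ is used, a
contradiction. Thus every path visits final states infinitely often.
\end{proof}

\subsection{Representing tame types by formulas}

\begin{prop}\label{prop:alt}
For every $\calD$ one of the following holds, and we can compute which.
\begin{enumerate}
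\item[(A)] $\calD$ is tame, and there are weak maps $F_1,\dots,F_k$ such that
$\ACA$ proves $T_i(Y)=F_i(t,Y)$ for all $Y$ on all trees $t$.
\item[(B)] $\calD$ is wild, and there are a level $i$, an identifier $q\in Q_i$ and
a primitive recursive sequence $(t_e,Y_e)$ for which $\ACA$ proves the following.
The levels below $i$ are solved on every tree. On $t_e$ we have
$\eps\in T_i(Y_e)_q$ iff $\preceq_e$ is well-founded, if $Q_i$ is inductive, and
iff $\preceq_e$ is ill-founded, if $Q_i$ is coinductive.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose $F_1,\dots,F_{i-1}$ have been found. By \eqref{eq:ops}, $\Gamma_i$ is then
provably a weak map. For $q\in Q_i$ let $L_q$ be the set of $(t,Y)$ satisfying
\[
\begin{array}{ll}
\exists X\,(\eps\in X_q\ \wedge\ X\subseteq\Gamma_i(X,Y))
 &\text{if $Q_i$ is coinductive},\\[1mm]
\exists X\,(\eps\notin X_q\ \wedge\ \Gamma_i(X,Y)\subseteq X)
 &\text{if $Q_i$ is inductive}.
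\end{array}
\]
These formulas express $\eps\in T_i(Y)_q$ and $\eps\notin T_i(Y)_q$, respectively.
Each $L_q$ is a projection of a weak set. By Lemma~\ref{lem:buchi} it is provably
the language of a B\"uchi automaton. Apply Lemma~\ref{lem:gap} to these automata.

If its second alternative occurs for some $q$, then the ill-founded orders reduce
continuously to $L_q$. So $L_q$ is not Borel, and $\calD$ is wild. Applying the
reduction to the orders $\preceq_e$ gives (B).

Otherwise every $L_q$ is weak. By \eqref{eq:unfold}, used in the standard model,
$T_i$ is then a weak map $F_i$. It remains to prove this in $\ACA$. Say $Q_i$ is
coinductive; the other case is dual. The conditions
\[
F_i(t,Y)\subseteq\Gamma_i(F_i(t,Y),Y),\qquad
X\subseteq\Gamma_i(X,Y)\ \to\ X\subseteq F_i(t,Y)
\]
define weak sets, and hold for all $(t,X,Y)$. By Lemma~\ref{lem:true}(b), $\ACA$
proves them. So it proves $T_i=F_i$, and we go on to the next level. If all levels
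are passed we have (A), since weak maps are Borel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1) and (4)]
Part (4) is contained in the proposition. Let $\calD$ be tame, and work in $\ACA$
with the frame $\calM(P)$. If the levels below $i$ are solved, then by
\eqref{eq:unfold} and (A)
\[
a\in T_i(Y)_q\quad\Longleftrightarrow\quad\eps\in F_i(t_a,h_a^{-1}Y)_q .
\]
The right side is arithmetical in $a$ and $Y$, so level $i$ is solved too.

Interpret the objects and functions of $\IT(\calD)+P$ in $\calM(P)$. Interpret
$q[\vec\varphi]$ by substituting the interpretations of $\vec\varphi$ for $Y$ in
the formula above. Each axiom becomes an arithmetical sentence provable in $\ACA$,
using Lemma~\ref{lem:term} for Separation and $P$. By (F4) it is provable in $\PA$.

The classes of numerals form the least set containing $\mathtt 0$ and closed under
$\mathtt s$. So $n\mapsto\mathtt s^n\mathtt 0$ is provably an isomorphism onto the
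interpretation of $\ttN$, respecting $+$ and $\times$. Thus arithmetic is
preserved. By Corollary~\ref{cor:plus}, the same applies to $\calD^+$.
\end{proof}

\subsection{Interpreting $\ID$ in wild systems}

\begin{lem}\label{lem:frame}
For any $\calD$ and any primitive recursive frame $V$ on $\dN$, there is a program
$P$ such that $\frN(\calM)$ solves $\calD$ on $V$ whenever
$\calM\models\IT(\calD^+)+P$.
\end{lem}
\begin{proof}
Code the constructors $c$ by distinct numerals $\bar c$. Let $P$ contain the
equations for $\ell,d_1,\dots,d_m$, together with
\[
\mathtt h(x)=\mathtt g(\ell(x),x),\qquad
\mathtt g(\bar c,x)=c^+(\mathtt h(d_1x),\dots,\mathtt h(d_rx),x)
\quad(c\in\calC\text{ of arity }r).
\]
On elements of type $\ttN$, $\mathtt h$ denotes a definable morphism $h$ from $V$
into the frame $\calM^-$ of \S\ref{sec:dec}. By Separation and the last argument of
$c^+$, it is injective. The definable sets of $\calM$ solve $\calD$ on $\calM^-$.
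If $\frN(\calM)$ solves the levels below $i$, then \eqref{eq:morph} gives
$T_i(Y)=h^{-1}T_i(hY)$. This family is definable, so level $i$ is solved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (2) and the lower bound in (3)]
Take $i$, $q$ and $(t_e,Y_e)$ from (B). By Lemma~\ref{lem:ID}(a), it suffices to
find a program $P$ and one formula that defines, in every model $\calM$ of the
theory with $P$, the set of $e$ such that $\preceq_e$ is well-founded in
$\frN(\calM)$.

For (2), apply Lemma~\ref{lem:frame} to the disjoint union of the trees $t_e$, and
let $Y$ be the union of the $Y_e$. Its proof gives an explicit definition of
$T_i(Y)$. The inclusion of each $t_e$ is a morphism. So by \eqref{eq:morph} and (B)
we can read off the required set at the roots.

Now let $\calD$ be deterministic. Assign identifiers to some nodes of $t_e$ as
follows. The root gets $q$. Suppose $u$ has an identifier of level $\le i$ with a
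clause $c(q_1,\dots,q_r)$, where $c=t_e(u)$. Then $uj$ gets $q_j$, for $j\le r$. By
determinism no node gets two identifiers. Let $W_{q'}$ be the set of nodes that get
$q'$. Call $u$ an \emph{exit} if it gets an identifier of level $>i$. These notions
are primitive recursive in $e$ and $u$. Using an auxiliary function for the cases,
as above, we obtain a program such that for $e,u$ of type $\ttN$
\[
\mathtt h(e,u)=\begin{cases}
u&\text{if $u$ is an exit},\\
c(\mathtt h(e,u1),\dots,\mathtt h(e,ur))&\text{otherwise, where }c=t_e(u).
\end{cases}
\]
In a model $\calM$ of $\IT(\calD)$ and this program, $(\mathtt h(e,\cdot),W)$ is an
$i$-simulation from $t_e$ into $\calM$. For $q'$ of level $>i$, let $\varphi_{q'}$
be a formula with parameter $e$ that defines $(Y_e)_{q'}\cap W_{q'}$. Since
$\mathtt h(e,\cdot)$ is the identity on exits, $Y_e\sim\vec\varphi$.
Lemma~\ref{lem:transfer} gives
\[
\frN(\calM)\models\eps\in T_i(Y_e)_q\quad\Longleftrightarrow\quad
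\calM\models q[\vec\varphi](\mathtt h(e,\eps)).
\]
By (B), the formula on the right or its negation is the one required.
\end{proof}

\subsection{Interpreting deterministic systems in $\ID$}

A wild operator can be applied to predicates defined by itself, so one might expect
the strength of iterated inductive definitions. Determinism prevents this. We use
the known description of nested types by a parity condition on paths (see
\cite{Hy}). The point is that its only non-arithmetical clause does not mention the
parameters.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(3)]
Work in $\ACA+\HJ$ with the frame $\calM(P)$. A \emph{place} is a pair $(q,v)$ of an
identifier and an element, and its level is that of $q$. It is \emph{dead} if $q$
has no clause for $\ell(v)$. Otherwise that clause $c(q_1,\dots,q_r)$ is unique, and
the \emph{successors} of the place are the $(q_j,d_jv)$. Identify families with sets
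of places. Then $\delta(X)$ consists of the places that are not dead and have all
their successors in $X$.

An \emph{$i$-path} is a finite or infinite sequence of successive places, all of
level $\le i$ except possibly a last one. It is \emph{$Y$-bad} if
\begin{itemize}
\item it ends at a dead place of level $\le i$; or
\item it ends at a place of level $>i$ outside $Y$; or
\item it is infinite, and the greatest level it visits infinitely often is
inductive.
\end{itemize}
Let $G_i(Y)$ consist of the places from which no $Y$-bad $i$-path starts. The
existence of a path of the first two kinds is arithmetical in $Y$. For the third
kind it is $\Sigma^1_1$ without set parameters. So $G_i(Y)$ is a set, by $\HJ$.

We prove by induction on $i$ that level $i$ is solved and $S_i(Y)=G_i(Y)$. Clearly
$G_0(Y)=Y$. For the step, let $Z$ be the part of $G_i(Y)$ of level $i$. Cutting paths
at their first place of level $i$ shows that $G_{i-1}(Z,Y)=G_i(Y)$. So it suffices
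to prove $T_i(Y)=Z$.

By the induction hypothesis, a place $p$ of level $i$ lies outside $\Gamma_i(X,Y)$
iff one of the following holds.
\begin{enumerate}
\item[(a)] Some $Y$-bad $i$-path from $p$ never returns to level $i$.
\item[(b)] Some $i$-path from $p$ first returns to level $i$ at a place outside $X$.
\end{enumerate}
In particular $\Gamma_i(Z,Y)=Z$.

Let $Q_i$ be coinductive and $X\subseteq\Gamma_i(X,Y)$. A $Y$-bad $i$-path from a
place of $X$ would visit level $i$ only finitely often. All these visits would be in
$X$, since (b) fails on $X$. The last one would then satisfy (a), which is
impossible. So $X\subseteq Z$.

Let $Q_i$ be inductive and $\Gamma_i(X,Y)\subseteq X$. A place of $Z\setminus X$ lies
outside $\Gamma_i(X,Y)$ and does not satisfy (a), so it satisfies (b). The place
reached is again in $Z\setminus X$, since a bad path from it would extend back to the
first place. Choosing the finite path of least code each time, we obtain an $i$-path
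that visits level $i$ infinitely often. It is $Y$-bad and starts in $Z$, a
contradiction. So $Z\subseteq X$.

Thus every $T_i(Y)$ has a fixed definition that is arithmetical in $Y$ and the set
given by $\HJ$. By Lemma~\ref{lem:ID}(b), these definitions solve $\calD$ over the
definable sets of any model of $\ID$. As in part (1), we obtain an interpretation
that preserves arithmetic.
\end{proof}

\subsection{The strength of all nested systems}

The theory $\mu\PA$ extends the language of arithmetic by set variables, and by
formulas $s\in\mu Xx\,\chi$ and $s\in\nu Xx\,\chi$ with $\chi$ positive in $X$. Other
variables of both kinds may be free in $\chi$. Negation is defined by De Morgan
duality. The axioms are those of $\PA$, with induction for all formulas, and schemas
making these sets least pre-fixed and greatest post-fixed points; see
\cite[\S2]{CM}. By M\"ollerfeld's theorem \cite{Mo}, in the form stated in
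\cite{CD,CM}, $\mu\PA$ and $\PCA$ prove the same arithmetical sentences.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
On $\calM(P)$, with each bundle coded as one set, the definitions \eqref{eq:ops} are
positive formulas of $\mu\PA$. This interprets $\IT(\calD)+P$ in $\mu\PA$ and
preserves arithmetic, which gives one inclusion.

For the other, let $\frN$ be a model of $\ACA$. Read $\mu$ as the intersection of the
pre-fixed points that belong to $\frN$, and $\nu$ dually. Say that $\frN$
\emph{evaluates} $\varphi$ if, for every subformula and all values in $\frN$ of its
free set variables, the tuples of numbers satisfying it form a set of $\frN$. On
evaluated formulas this reading respects substitution and negation, and validates the
axioms. So a proof in $\mu\PA$ is sound in any model that evaluates the conjunction of
its formulas. By Lemma~\ref{lem:frame} and the completeness theorem, it remains to
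show:
\begin{quote}
For each $\varphi$ there are a system $\calD$ and a primitive recursive frame $V$ such
that every model of $\ACA$ that solves $\calD$ on $V$ evaluates $\varphi$.
\end{quote}
We use a frame of assignments, as Bradfield did for the modal $\mu$-calculus
\cite{Br}.

First simplify $\varphi$. A set variable occurring negatively is free in $\varphi$,
and we replace its complement by a new variable. We replace $\exists y\,\psi$ by
$0\in\mu Zy\,(\psi\vee y+1\in Z)$, and dually for $\forall$. We rename variables so
that none is bound twice, or is both bound and free. If the resulting formula is
evaluated, so is the original. For a bound set variable $X$, let $x_X$ be the number
variable bound with it. For a free $X$, let $x_X$ be new.

Let $V$ consist of the codes of assignments $a$ to all these number variables. For
$U\subseteq V$ put $U^{a,X}=\{n:a[x_X:=n]\in U\}$. The label of $a$ is a constructor
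of arity $m$ that records which arithmetical literals of $\varphi$ hold at $a$. The
maps $d_1,d_2$ are the identity. For each subformula $s\in X$, $s\in\mu Xx\,\chi$ or
$s\in\nu Xx\,\chi$, one further $d_j$ is $a\mapsto a[x_X:=s(a)]$.

All bundles of $\calD$ are singletons. After $\ttN$ comes a coinductive $\top$, with
a clause $c(\top,\dots,\top)$ for every label $c$. It denotes $V$, and fills unused
arguments below. There is an identifier $q_\psi$ for each subformula occurrence, and
an identifier $q_X$ for each set variable. We choose their clauses so that $\delta$
acts as follows.
\begin{itemize}
\item For a literal $\psi$, $q_\psi$ tests the label.
\item For a conjunction or disjunction, $q_\psi$ is the intersection or union of the
identifiers of its two parts, using $d_1$ and $d_2$.
\item For a membership formula with term $s$ and set variable $X$, free or just
bound, $q_\psi$ tests whether $a[x_X:=s(a)]$ is in $q_X$.
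\item If $X$ is bound with body $\chi$, then $q_X$ copies $q_\chi$. If $X$ is free in
$\varphi$, then $q_X$ has no clauses.
\end{itemize}
List the $q_\psi$ with subformulas first. Put each bound $q_X$ immediately after the
identifier of its body, and put the free $q_X$ last. Among these, the $q_X$ bound by
$\nu$ are coinductive and the rest are inductive.

Call $U\subseteq V$ \emph{independent} of a set of variables if changing their values
does not affect membership in $U$. We prove the following by induction on $\psi$, in
a model that solves $\calD$ on $V$.
\begin{quote}
Let $q_\psi$ have level $i$. Suppose that, for each $X$ free in $\psi$, $Y_{q_X}$ is
independent of the variables bound in $\psi$. Then $a\in T_i(Y)$ iff $\psi$ holds at
$a$ with each such $X$ read as $Y_{q_X}^{a,X}$.
\end{quote}
Every component of $S_{i-1}(\cdot,Y)$ of level $j<i$ has the form $T_j(Y')$ with $Y'$
extending $Y$. So for literals, connectives and formulas $s\in X$, the induction
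hypothesis shows that $\Gamma_i(\cdot,Y)$ is constant, with the required value.

Let $\psi$ be $s\in\mu Xx\,\chi$, and let $q_X$ have level $j$. For any $Y'$ extending
$Y$, put $\Gamma=\Gamma_j(\cdot,Y')$ and $Z=T_j(Y')$. Let $\Phi_a$ be the operator on
sets of numbers defined by $\chi$ at $a$. It suffices to show that $Z^{a,X}$ is the
least pre-fixed point of $\Phi_a$.

Let $B$ be the set of number variables bound in $\chi$. Then $\Phi_a$ depends only on
the values of $a$ outside $B\cup\{x\}$. By the induction hypothesis, if $U$ is
independent of $B$ then so is $\Gamma U$, and
\[
(\Gamma U)^{a,X}=\Phi_a(U^{a,X}).
\]
Let $Z^\circ$ be the largest subset of $Z$ independent of $B$. The set
$\Gamma Z^\circ$ is independent of $B$ and contained in $Z$, so it is contained in
$Z^\circ$. Hence $Z=Z^\circ$, and $\Phi_a(Z^{a,X})\subseteq Z^{a,X}$.

Suppose now that $\Phi_a(E)\subseteq E$. Let $U$ consist of the assignments $b$ that
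differ from $a$ outside $B\cup\{x\}$ or have $b(x)\in E$. It is independent of $B$, and
$\Gamma U\subseteq U$. So $Z^{a,X}\subseteq U^{a,X}=E$. The case of $\nu$ is dual, and
the induction is complete.

Finally, to give a free variable $X$ of $\psi$ the value $E$, take
$Y_{q_X}=\{a:a(x_X)\in E\}$. The assignments satisfying $\psi$ then form the set
$T_i(Y)$. So $\varphi$ is evaluated.
\end{proof}

\section{Applications and further questions}

Since $\ID$ proves $\mathrm{Con}(\PA)$, Theorem~\ref{thm:main} matches a topological
property of types with a proof theoretic one.

\begin{cor}
The following are equivalent, and decidable: $\calD$ is tame; $\Ar(\calD^+)$ is the set
of theorems of $\PA$; $\mathrm{Con}(\PA)\notin\Ar(\calD^+)$. For deterministic $\calD$
one may replace $\calD^+$ by $\calD$.
\end{cor}

Call a function on $\dN$ \emph{provable in $\calD$} if it is computed by a program
$(P,\mathtt f)$ such that $\IT(\calD)+P$ proves $\ttN(x)\to\ttN(\mathtt f(x))$. For
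the system $\ttN$ alone, these are the provably recursive functions of $\PA$
\cite{L02}. An extension to sequential systems was announced in \cite{L14}.

\begin{cor}
The functions provable in $\calD$ are the provably recursive functions of $\PA$ if
$\calD$ is tame, and those of $\ID$ if $\calD$ is wild and deterministic. The
functions provable in some $\calD$ are those of $\PCA$.
\end{cor}
\begin{proof}
Interpreted in $\calM(P)$, the typing statement says that for each $n$ some equation
$\mathtt f(\mathtt s^n\mathtt 0)=\mathtt s^{n'}\mathtt 0$ is derivable. This gives the
upper bounds. Conversely, suppose $\forall x\exists y\,g(x,y)=0$ is in $\Ar(\calD)$,
with $g$ primitive recursive. Add to the program the equations for $g$, and
\[
\mathtt f(x)=\mathtt k(g(x,\mathtt 0),x,\mathtt 0),\quad
\mathtt k(\mathtt 0,x,y)=y,\quad
\mathtt k(\mathtt sz,x,y)=\mathtt k(g(x,\mathtt sy),x,\mathtt sy).
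\]
By induction, $\mathtt f(x)$ is provably the least witness $y$. Every provably
recursive function is a primitive recursive function of such a witness.
\end{proof}

Thus reasoning about fair streams or processors of binary streams proves the
termination of no new numeric function. The three clauses of Example~(3) in
\S\ref{sec:ex}, on the other hand, already yield every function provable in any
deterministic system.

Two questions remain. The first is whether the gap between $\PA$ and $\ID$ persists for
nondeterministic systems without decorations. The obstacle is that a predicate cannot
distinguish two occurrences of the same element, whereas a set of nodes can.
Decorations and determinism are our two ways around this. The second is which strengths
between $\ID$ and $\PCA$ are attained by individual nondeterministic systems.

\end{document}
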